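\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\sal}{M_{\mathrm{sal}}}
\newcommand{\sa}{M_{\mathrm{sa}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{The homological dimension of sheaves\\ on the linear subanalytic site}
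\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Let $M$ be a real analytic manifold of dimension $n$. We prove that sheaves on the linear subanalytic site of Guillermou and Schapira have finite flabby and homological dimension. Every sheaf has a quasi-injective resolution of length $n$, and over a field every sheaf has an injective resolution of length $2n+1$. We then calculate the homological dimension exactly when the continuum is small. If $2^{\aleph_0}=\aleph_m$ with $m\leq n-1$ then it equals $n+m+1$, both for the linear site and for the ordinary subanalytic site. For $n\geq 3$ its value is therefore independent of ZFC.

\section*{Introduction}

\subsection*{Sheaves on subanalytic sites}
Growth conditions at the boundary of an open set are not local, so functions which satisfy them do not form sheaves in the usual topology. Kashiwara and Schapira \cite{KS01} overcame this with the subanalytic site $\sa$. Its objects are the relatively compact subanalytic open subsets of $M$, and only finite coverings are used. Temperate functions form a sheaf on this site.

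To fix the order of growth one has to discard further coverings. Guillermou and Schapira \cite{GS16} introduced the linear subanalytic site $\sal$, in which a covering must preserve the distance to the boundary up to a constant factor. This site underlies their filtration of the sheaf of temperate holomorphic functions, and the Sobolev sheaves of Lebeau \cite{Le16}.

\subsection*{The problem of finite dimension}
Sheaves of vector spaces on a manifold have injective resolutions of bounded length, which is why derived functors preserve bounded complexes. It is natural to ask for the same on the subanalytic sites.

For $\sa$ the closest earlier work is by Prelli. A sheaf $F$ is \textbf{quasi-injective} if $F(U)\to F(V)$ is surjective for all objects $V\subseteq U$ of the site. He proved in \cite{Pr08} that the quasi-injective dimension of $\sa$ is finite, and in \cite{Pr09} he gave conditions under which the homological dimension is finite. For $\sal$ finiteness is left open in \cite{GS16}, and we know of no later bound. We also know of no calculation of the exact homological dimension of either site when $n\geq 2$.

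There are two difficulties. The space which represents $\sal$ has infinite Krull dimension once $n\geq 2$, see Example \ref{chains}, so vanishing theorems of Grothendieck type say nothing. Also, injectivity has to be tested on arbitrary unions of objects of the site. These unions give derived limits over directed sets of cardinality $2^{\aleph_0}$, and ZFC does not bound this cardinal by any $\aleph_m$.

\subsection*{Main Results}
Throughout, $k$ is a non-zero commutative ring and $n\geq 1$. The first section replaces each site by a topological space. In the second we show that linear coverings have refinements of order $n+1$, which leads to Theorem \ref{quasi}:

\begin{thmA}
Every sheaf of $k$-modules on $\sal$ has a resolution of length $n$ by quasi-injective sheaves. The number $n$ is optimal.
\end{thmA}

The third section bounds projective dimensions over Stone spaces of types. The bound depends on the number of variables, and not on the number of auxiliary scales. In the fourth we cover $\sal$ by a Stone space of points equipped with a radius, and descend this bound. The outcome is Theorem \ref{upper} and Corollary \ref{finite}:

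\begin{thmB}
The flabby dimension of sheaves of $k$-modules on $\sal$ is at most $2n+1$. If $k$ is Noetherian of global dimension $g$, then the homological dimension is at most $2n+1+g$.
\end{thmB}

In the final section we construct cohomology classes from uncountable families of wedges. Together with the upper bounds they give Theorem \ref{exact}:

\begin{thmC}
Let $k$ be a field, let $n\geq 2$ and write $2^{\aleph_0}=\aleph_m$. On both $\sal$ and $\sa$ the homological dimension of sheaves of $k$-vector spaces is $n+m+1$ if $m\leq n-1$, and is $2n$ or $2n+1$ otherwise.
\end{thmC}

That a global dimension can depend on the continuum was discovered by Osofsky \cite{Os68}. The upper bound in terms of $m$ uses her counting argument \cite{Os73}, and for $\sa$ it should be compared with \cite{Pr09}. The lower bound ends with the combinatorial argument of Kuratowski \cite{Ku51}. Related classes on locally profinite sets were constructed by Aoki \cite{Ao24}.

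\subsection*{Future Work}
When $2^{\aleph_0}\geq\aleph_n$ our upper and lower bounds differ by one. We have not determined which of $2n$ and $2n+1$ is correct in this case.

\section{Basic Definitions}
This section fixes our notation. We describe the two sites as topological spaces in Construction \ref{space}, compare the notions of dimension in Lemma \ref{hd}, and reduce all of our questions to a Euclidean ball in Remark \ref{local}.

\subsection{The subanalytic sites}
Fix a distance $d$ on $M$ which is locally Lipschitz equivalent to the Euclidean distance in charts. Let $\Op$ be the set of relatively compact subanalytic open subsets of $M$. For $U\in\Op$ put $d_U(x)=d(x,M\setminus U)$. As in \cite{GS16}, the distance to the empty set is a large constant.

\begin{definition}
A family of subsets $U_i\in\Op$ of $U\in\Op$ is a covering in $\sa$ if some finite subfamily has union $U$. It is a covering in $\sal$, or a \textbf{linear covering}, if some finite subfamily satisfies $d_U\leq C\max_i d_{U_i}$ for a constant $C$.
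\end{definition}

We will treat both sites at once. For non-negative functions, $f\lesssim f'$ means $f\leq Cf'$ for some $C$ in the case of $\sal$, and $\{f>0\}\subseteq\{f'>0\}$ in the case of $\sa$.

\begin{construction}\label{space}
Consider the functions $\max(d_{U_1},\ldots,d_{U_p})$, and identify $f$ with $f'$ when $f\lesssim f'\lesssim f$. Since $\min(d_U,d_V)=d_{U\cap V}$, we obtain a distributive lattice $L$ with zero. Let $X$ be its space of prime filters. By Stone duality the compact open subsets of $X$ are the sets
\[[f]=\{\mathfrak p\mid f\in\mathfrak p\},\]
they form a basis, and $[f]\subseteq[f']$ if and only if $f\lesssim f'$. We write $[U]$ for $[d_U]$. For $W=[f]$ we write $|W|$ for the open subset $\{f>0\}$ of $M$.

The sets $[U]$ form a basis closed under intersection, and the $[U_i]$ cover $[U]$ precisely when the $U_i$ cover $U$ in the site. Sheaves on the site are therefore the same as sheaves on $X$.
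\end{construction}

\begin{example}\label{chains}
Take the linear site of $\R^2$. For real $\alpha\geq 1$, let $\mathfrak p_\alpha$ consist of the $f$ for which $f(s,0)/s^{\alpha}$ is bounded away from zero as $s\to 0^+$. These prime filters form a chain. The cusps $\{|y|<x^q,\ 0<x<1\}$ with $q$ rational show that they are distinct, so $X$ has infinite Krull dimension.
\end{example}

\subsection{Dimensions of sheaf categories}
For a sheaf $E$ we let $\pd E$ be the least $a$ such that $\Ext^i(E,-)=0$ for all $i>a$. This does not require enough projectives. For $Z$ locally closed, $k_Z$ is the constant sheaf on $Z$ extended by zero.

\begin{definition}
The \textbf{homological dimension} of the site is the supremum of $\pd E$ over all sheaves of $k$-modules. The \textbf{flabby dimension} is the supremum of $\pd k_Z$ over the locally closed $Z\subseteq X$ which lie in a compact open set.
\end{definition}

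Flabbiness is a local property, so the flabby dimension is the least length of flabby resolutions on $X$ which suffices for all sheaves. The group $\Ext^i(k_Z,F)=H^i_Z(X,F)$ depends only on the abelian sheaf underlying $F$. It is therefore enough to prove upper bounds on $\pd k_Z$ for $k=\Z$.

The next lemma goes back to Auslander \cite{Au55}.

\begin{lemma}\label{auslander}
Let $E$ be the union of a continuous well-ordered chain of subsheaves $E_\alpha$, with $E_0=0$. If $\pd(E_{\alpha+1}/E_\alpha)\leq a$ for every $\alpha$, then $\pd E\leq a$.
\end{lemma}
\begin{proof}
Let $F'$ be the $a$th cosyzygy of a sheaf in an injective resolution, and take an exact sequence $0\to F'\to I\to F''\to 0$ with $I$ injective. We must lift any map $E\to F''$ to $I$. Given a lift on $E_\alpha$, extend it to a map $E_{\alpha+1}\to I$. The error is a map $E_{\alpha+1}/E_\alpha\to F''$, which lifts by hypothesis and so can be corrected. At limit ordinals take the union.
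\end{proof}

\begin{lemma}\label{hd}
If $k$ is Noetherian of global dimension $g$, then the homological dimension is at most the flabby dimension plus $g$. Over a field the two dimensions are equal.
\end{lemma}
\begin{proof}
By Lemma \ref{auslander} it is enough to consider $E=k_W/I$ with $W$ compact open. For an ideal $\mathfrak a$ of $k$, the set $U_{\mathfrak a}=\{x\in W\mid I_x\supseteq\mathfrak a\}$ is open. Well-order the ideals so that each comes after all strictly larger ones. Let $Z_{\mathfrak a}$ be the set of points of $U_{\mathfrak a}$ which lie in no earlier $U_{\mathfrak b}$. On this set $I_x=\mathfrak a$, so $E$ is filtered with quotients $(k/\mathfrak a)_{Z_{\mathfrak a}}$. Now resolve $k/\mathfrak a$ by projective $k$-modules and apply Lemma \ref{auslander}.
\end{proof}

\begin{remark}\label{local}
Every compact open subset of $X$ is covered by finitely many $[B_j]$, where $B_j$ is an open ball with closure in a chart. Hence $k_Z$ has a finite filtration with quotients $k_{Z_j}$, where
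\[Z_j=(Z\cap[B_j])\setminus([B_1]\cup\dots\cup[B_{j-1}]).\]
If $Z$ is a difference of compact open sets then so is $Z_j$. Moreover $\pd k_{Z_j}$ can be calculated on $[B_j]$.

From now on we therefore work on the spectral space $X_B=[B]$, where $B\subseteq\R^n$ is a bounded open ball. All objects of $\Op$ are subsets of $B$ and distances are Euclidean. After rescaling we may assume that $B\supseteq[-1,1]^n$.
\end{remark}

\subsection{Definable sets}
\textbf{Definable} means definable in the o-minimal structure $\R_{\mathrm{an}}$. The bounded definable sets are the bounded subanalytic sets. We use cell decomposition, triangulation, and the fact that the frontier of a non-empty definable set has smaller dimension, all of which are in \cite{vdD98}. We also need the preparation theorem of Parusi\'nski and Lion--Rolin, in the form given by van den Dries and Speissegger \cite[Theorem 2.1]{DS02}.

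\begin{theorem}\label{prep}
Let $G\colon\R^{q-1}\times\R\to\R$ be definable and let $\varepsilon>0$. Then $\R^q$ is a finite union of definable sets $S$ with the following property. There are $\mu\in\Q$ and definable functions $a(x')$, $\theta(x')$ and $u(x',y)$ such that on $S$ we have
\[y\neq\theta(x'),\qquad G(x',y)=a(x')\,|y-\theta(x')|^{\mu}\,u(x',y),\qquad |u-1|<\varepsilon.\]
\end{theorem}

\section{Cohomology of Compact Open Sets}
In this section we bound the cohomology of a compact open subset of $X_B$ by mapping it to a polyhedron of dimension $n$. This gives small refinements of coverings, Lemma \ref{refine}, and the vanishing result, Proposition \ref{constructible}. We then compare $X_B$ with Euclidean space and prove Theorem A.

\subsection{Refining coverings}
\begin{construction}
Let $W=[U_1]\cup\dots\cup[U_p]$ be non-empty and put $f=\sum_i d_{U_i}$. Define
\[\varphi\colon|W|\to\R^n\times\R^p,\qquad x\mapsto\left(x,\frac{d_{U_1}(x)}{f(x)},\ldots,\frac{d_{U_p}(x)}{f(x)}\right).\]
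Let $P$ be the closure of the image, and let $s_1,\ldots,s_p$ be the last $p$ coordinates. Then $P$ is a compact definable set of dimension $n$ on which $\max_i s_i\geq 1/p$. The frontier $Q=P\setminus\varphi(|W|)$ consists of the points of $P$ which do not lie over $|W|$. It is closed and has dimension at most $n-1$.
\end{construction}

\begin{lemma}\label{pull}
If finitely many relatively open definable sets $O_j$ cover $P$, then the sets $[\varphi^{-1}O_j]$ cover $W$.
\end{lemma}
\begin{proof}
Let $x\in|W|$ and $|x'-x|\leq\delta f(x)$, where $\delta\leq 1/(2p)$. Since $f$ is $p$-Lipschitz we have $f(x')\geq f(x)/2$, and so
\[\left|\frac{d_{U_i}(x')}{f(x')}-\frac{d_{U_i}(x)}{f(x)}\right|\leq 2\delta+2p\delta.\]
Also $|x'-x|\leq\delta\sup f$. The covering of $P$ has a Lebesgue number. So for some $\delta$ which does not depend on $x$, the ball of radius $\delta f(x)$ about $x$ is mapped into a single $O_j$. This says that $\delta f\leq\max_j d_{\varphi^{-1}O_j}$.
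\end{proof}

\begin{lemma}\label{refine}
The covering $\{[U_i]\}$ of $W$ has a finite refinement $\{[V_j]\}$ such that:
\begin{enumerate}
\item any $n+2$ of the $V_j$ have empty intersection;
\item the intersections of $n+1$ of the $V_j$ all lie in one compact definable set $K\subseteq|W|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Triangulate $P$ definably with $Q$ as a subcomplex. Subdivide until the star of each vertex lies in one of the sets $\{s_i>0\}$. Let $b_v$ be the barycentric coordinate of a vertex $v$, and put $O_v=\{b_v>1/(n+2)\}$. These sets cover $P$, and any $n+2$ of them have empty intersection. An intersection of $n+1$ of them lies in a compact definable subset of the interior of an $n$-simplex, and this interior misses $Q$.

Each $V_v=\varphi^{-1}O_v$ lies in some $U_i$, and the $[V_v]$ cover $W$ by Lemma \ref{pull}. For $K$ we take the projection to $\R^n$ of the union of the compact sets above.
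\end{proof}

The following argument is standard for normal spectral spaces, see Carral and Coste \cite{CC83}.

\begin{lemma}\label{cech}
For every sheaf $F$, the \v Cech cohomology of $W$ agrees with $H^*(W,F)$.
\end{lemma}
\begin{proof}
For $q>0$ the presheaf $\mathcal H^q=H^q(-,F)$ has zero sheafification. By the \v Cech spectral sequence, it is enough to show that any cochain $c$ on a covering $\{[U_i]\}$ with values in $\mathcal H^q$ vanishes on a refinement.

Put $V_i=\varphi^{-1}\{s_i>1/(2p)\}$ and $V_i'=\varphi^{-1}\{s_i<1/(2p)\}$. These sets are disjoint and $V_i\subseteq U_i$. By Lemma \ref{pull} the $[V_i]$ cover $W$, and $W\subseteq[U_i]\cup[V_i']$ for each $i$.

For each multi-index $I$, choose a finite covering $\mathcal O_I$ of $\bigcap_{i\in I}[U_i]$ on whose members $c_I$ vanishes. Then $\mathcal O_I$ together with the $[V_i']$ for $i\in I$ covers $W$. Choose a finite covering $\{W_a\}$ of $W$ which refines all of these coverings, and such that $W_a\subseteq[V_{i(a)}]$ for some index $i(a)$.

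Suppose that $W_{a_0}\cap\dots\cap W_{a_r}\neq\emptyset$, and put $I=(i(a_0),\ldots,i(a_r))$. Then $W_{a_0}$ meets $[V_i]$ for every $i\in I$, so it lies in none of the corresponding $[V_i']$. It therefore lies in a member of $\mathcal O_I$, and the refined cochain is zero.
\end{proof}

\begin{proposition}\label{constructible}
Let $V\subseteq W$ be compact open in $X_B$. Then $H^i(W,F)=0$ for $i>n$, and $H^n(W,F)\to H^n(V,F)$ is surjective. Consequently $\pd k_{W\setminus V}\leq n$.
\end{proposition}
\begin{proof}
The vanishing follows from Lemmas \ref{refine} and \ref{cech}, using alternating cochains.

Represent $\xi\in H^n(V,F)$ by an alternating cocycle on a covering of $V$ as in Lemma \ref{refine}, with compact set $K\subseteq|V|$. Put $W'=W\cap[B\setminus K]$. On $V\cap W'$ all $(n+1)$-fold intersections of the covering are empty, so $\xi$ restricts to zero there.

Choose a definable open neighbourhood $O$ of $K$ with compact closure in $|V|$. Then $[O]\subseteq V$. The pair $\{O,B\setminus K\}$ is a linear covering of $B$, because $d_O$ is bounded below near $K$ and $d_{B\setminus K}=\min(d_B,d(-,K))$. Hence $W=V\cup W'$, and $\xi$ extends to $W$ by the Mayer--Vietoris sequence.

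The last statement follows from the exact sequence $0\to k_V\to k_W\to k_{W\setminus V}\to 0$.
\end{proof}

\subsection{Comparison with Euclidean space}
\begin{construction}
For $\mathfrak p\in X_B$ there is a unique point $\st(\mathfrak p)\in\overline B$ such that $\mathfrak p\in[B\cap O]$ for every open ball $O$ containing it. It exists because any finite covering of $\overline B$ by open balls induces a linear covering of $B$. It is unique because distinct points lie in disjoint balls. For definable open $O$ we have
\[\st^{-1}(O)\subseteq[B\cap O]\subseteq\st^{-1}(\overline O),\]
so $\st\colon X_B\to\R^n$ is continuous.
\end{construction}

\begin{lemma}\label{cube}
Let $O$ be an open cube, let $\Lambda$ be a $k$-module and put $F_O=\st^{-1}\Lambda_O$. Let $W\subseteq X_B$ be compact open.
\begin{enumerate}
\item If $\overline O\subseteq|W|$, then $H^i(W,F_O)$ is $\Lambda$ for $i=n$ and zero otherwise, compatibly with restriction among such $W$.
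\item If $\overline O$ misses the closure of $|W|$, then $F_O$ vanishes on $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
The second part holds because $\st$ maps $W$ into the closure of $|W|$.

For the first part, let $s$ be the restriction of $\st$ to $W$. For $c\in|W|$ consider the prime filter $\mathfrak p_c=\{f\mid f(c)>0\}$. It lies over $c$, and the preimages of small balls about $c$ form a neighbourhood basis of it. Hence $\Lambda_O\to Rs_*s^{-1}\Lambda_O$ is an isomorphism on stalks at points of $|W|$. At points outside $\overline O$ both sides vanish. Therefore $H^i(W,F_O)=H^i_c(O,\Lambda)$.
\end{proof}

\begin{theorem}\label{quasi}
Every sheaf on $\sal$ has a quasi-injective resolution of length $n$, and some sheaf has no shorter one.
\end{theorem}
\begin{proof}
By Proposition \ref{constructible} and Remark \ref{local}, we have $\pd k_{[U]\setminus[V]}\leq n$ for all $V\subseteq U$ in $\Op$. The $n$th cosyzygy in an injective resolution is therefore quasi-injective.

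For a quasi-injective sheaf, the Mayer--Vietoris sequence of any linear covering with two members is short exact. By \cite[Section 2.2]{GS16} such a sheaf has no higher cohomology on any object of $\Op$. Since $H^n([B],F_O)\neq 0$ by Lemma \ref{cube}, the length cannot be reduced.
\end{proof}

\section{Sheaves over Spaces of Types}
In this section we work with abelian sheaves on a Stone space $T$. These are the modules over $C(T,\Z)$, and $\Z_C$ is finitely generated projective when $C$ is clopen. We give two bounds for $\pd\Z_U$ with $U$ open. Lemma \ref{count} counts clopen sets, and Theorem \ref{types} counts variables.

The first bound is classical, see \cite{Os73}.

\begin{lemma}\label{count}
If $U$ is a union of at most $\aleph_m$ clopen sets, with $m$ finite, then $\pd\Z_U\leq m$.
\end{lemma}
\begin{proof}
If $m=0$ then $U$ is a disjoint union of clopen sets. Otherwise write $U=\bigcup_{\alpha<\omega_m}C_\alpha$ and $U_\alpha=\bigcup_{\beta<\alpha}C_\beta$. Then $\Z_U$ is filtered with quotients $\Z_{C_\alpha}/\Z_{C_\alpha\cap U_\alpha}$. These have $\pd\leq m$ by induction, so Lemma \ref{auslander} applies.
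\end{proof}

\subsection{Saturated open sets}
Fix a definable set $D$. Let $T$ be a closed subspace of the Stone space of ultrafilters on the definable subsets of $D$. A definable condition \textbf{holds at} $t\in T$ if it holds on a member of $t$. A definable function $H\colon D\to\R$ has a limit $H(t)\in[-\infty,\infty]$ along $t$, and $t\mapsto H(t)$ is continuous.

\begin{definition}
Let $x=(x_1,\ldots,x_q)$ be definable functions on $D$, called the \textbf{variables}. Let $w=(w_1,\ldots,w_l)$ be positive definable functions on $D$, called the \textbf{scales}. A \textbf{test function} for $(x;w)$ is a function
\[w_1^{\lambda_1}\cdots w_l^{\lambda_l}\,G(x),\]
where $\lambda\in\Q^l$ and $G\colon\R^q\to\R$ is definable. We write $t\sim t'$ if every test function has the same limit at $t$ and $t'$. A subset of $T$ is \textbf{saturated} for $(x;w)$ if it is a union of equivalence classes.
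\end{definition}

The classes are the fibres of a continuous map from $T$ to a Hausdorff space. Taking $G$ to be a characteristic function shows that equivalent points satisfy the same definable conditions on $x$.

Our plan is to trade the last variable for two new scales.

\begin{construction}
Suppose that $q\geq 1$ and write $x=(x',y)$. For a definable function $g\colon\R^{q-1}\to\R$ put $y_g=y-g(x')$. Let $a_g$ equal $|y_g|$ where $y_g\neq 0$, and $1$ elsewhere. Let $b_g=2+\sign(y_g)$. We write $\sim_g$ for the equivalence relation of $(x';w,a_g,b_g)$, and $[t]_g$ for the class of $t$ in $T$.

We say that $y_h=o(y_g)$ at $t$ if $y_g\neq 0$ at $t$ and $y_h/y_g$ has limit zero there.
\end{construction}

\begin{lemma}\label{centres}
Let $g$ and $h$ be definable and let $t\in T$.
\begin{enumerate}
\item If $y_h=o(y_g)$ at $t$, then the same is true at every point of $[t]_g$.
\item Otherwise $[t]_g\subseteq[t]_h$.
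\end{enumerate}
In particular the classes $[t]_g$, for fixed $t$, are totally ordered by inclusion.
\end{lemma}
\begin{proof}
Let $t'\sim_g t$ and put $\delta=g(x')-h(x')$, so that $y_h=y_g+\delta$. Each of $y_g$ and $\delta$ has the same sign at $t$ as at $t'$. If one of them is zero, then $y_h=\delta$ at both points or $y_h=y_g$ at both points. In this case $y_h=o(y_g)$ fails and $t'\sim_h t$.

Suppose that neither is zero. Then $\delta/y_g$ has the same limit $c$ at $t$ and $t'$, since $\delta/a_g$ is a test function. We have $y_h=o(y_g)$ exactly when $c=-1$, which proves the first part.

If $c$ is finite and $c\neq-1$, then $y_h/((1+c)y_g)$ has limit $1$ at both points. If $c$ is infinite, then $y_h/\delta$ has limit $1$ at both points. In either case $y_h$ has the same sign at $t$ and $t'$. Also, each test function for $\sim_h$ agrees at both points with a single test function for $\sim_g$, up to a factor with limit $1$. Thus $t'\sim_h t$.

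Finally, $y_h=o(y_g)$ and $y_g=o(y_h)$ cannot both hold at $t$.
\end{proof}

\begin{lemma}\label{enough}
If $t\sim_g t'$ for every $g$, then $t\sim t'$.
\end{lemma}
\begin{proof}
By cell decomposition, a definable condition on $x$ is a Boolean combination of conditions on $x'$ and sign conditions on functions $y_g$. So $t$ and $t'$ satisfy the same definable conditions on $x$.

Let $H=w^\lambda G(x)$ be a test function, and apply Theorem \ref{prep} to $G$ with $0<\varepsilon<1$. One of the pieces $S$ contains $x$ at both $t$ and $t'$. On this piece $H=H'u$, where $H'$ is a test function for $\sim_\theta$ and $|u-1|<\varepsilon$. Hence $H(t)$ and $H(t')$ both lie between $(1-\varepsilon)H'(t)$ and $(1+\varepsilon)H'(t)$. As $\varepsilon$ is arbitrary, they are equal.
\end{proof}

\subsection{Projective dimension calculation}
\begin{theorem}\label{types}
If $U\subseteq T$ is open and saturated for $(x_1,\ldots,x_q;w)$, then $\pd\Z_U\leq q$, whatever the number of scales.
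\end{theorem}
\begin{proof}
We use induction on $q$. If $q=0$, the classes are the fibres of the map
\[T\to[0,\infty]^{\Q^l},\qquad t\mapsto(w^\lambda(t))_\lambda.\]
Its image is compact and metrizable, and $U$ is the preimage of an open subset of the image. So $U$ is $\sigma$-compact, and Lemma \ref{count} applies with $m=0$.

Let $q\geq 1$. For each definable $g$ put
\[U_g=\{t\in T\mid[t]_g\subseteq U\}.\]
This subset of $U$ is saturated for $\sim_g$. It is open because a continuous map from $T$ to a Hausdorff space is closed.

We first show that the $U_g$ cover $U$. Let $t\in U$. By Lemma \ref{enough} the intersection of the compact sets $[t]_g$ lies in $U$. These sets form a chain by Lemma \ref{centres}, so one of them lies in $U$.

We next show that $U_g\cap U_h$ is saturated for $\sim_g$. Take $t\in U_g\cap U_h$ and $t'\sim_g t$. We need $[t']_h\subseteq U$. If $y_h=o(y_g)$ fails at $t$, then $t'\sim_h t$ and so $[t']_h=[t]_h\subseteq U$. If it holds at $t$, then it holds at $t'$. Then $y_g=o(y_h)$ fails at $t'$, and so $[t']_h\subseteq[t']_g=[t]_g\subseteq U$.

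Now well-order the definable functions $g$ in any way, and put $U_{<g}=\bigcup_{h<g}U_h$. The sheaf $\Z_U$ is filtered with quotients
\[\Z_{U_g}/\Z_{U_g\cap U_{<g}}.\]
Both open sets here are saturated for $\sim_g$, which has $q-1$ variables. By induction the quotient has $\pd\leq q$, and Lemma \ref{auslander} completes the proof.
\end{proof}

\section{Upper Bounds}
We now combine the previous two sections. Proposition \ref{descent} transfers bounds from a Stone space to a spectral space which it covers, and Construction \ref{cover} provides such a covering of $X_B$. Theorem B follows from these.

\subsection{Descent}
The proof below adapts Kaplansky's decomposition of projective modules \cite{Ka58}, as does the descent of projectivity by Raynaud and Gruson \cite{RG71}.

\begin{proposition}\label{descent}
Let $\pi\colon T\to X_B$ be a surjection from a Stone space such that the preimage of each compact open set is clopen. For every abelian sheaf $E$ on $X_B$ we have
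\[\pd E\leq n+\pd\pi^{-1}E.\]
\end{proposition}
\begin{proof}
We consider four cases of increasing generality.

\emph{Case 1: $\pi^{-1}E$ is locally constant, with free stalks of finite rank.} Near a point of $X_B$, choose sections of $E$ on a compact open set which form a basis of the stalk at that point. The set where they form a basis has clopen preimage in $T$. Since $\pi$ is a quotient map for the constructible topology, this set is constructible. Finitely many such sets cover $X_B$.

Take a maximal chain $\emptyset=W_0\subset\dots\subset W_r=X_B$ in a finite lattice of compact open sets which generates all of them. Then $E$ is constant and free on each $W_i\setminus W_{i-1}$. So $E$ is a finite extension of sheaves $\Z_{W_i\setminus W_{i-1}}$, and $\pd E\leq n$ by Proposition \ref{constructible}.

\emph{Case 2: $\pi^{-1}E$ is projective and $E$ is generated by countably many sections over compact open sets.} Let $E_j$ be generated by the first $j$ sections. Let $E_j'\supseteq E_j$ be the preimage in $E$ of the torsion subsheaf of $E/E_j$.

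Regard $\pi^{-1}E$ as a summand of a direct sum of copies of $\Z_T$. Then $\pi^{-1}E_j$ is generated by finitely many locally constant sections of this sum. Hence $\pi^{-1}E_j$ is locally constant with finitely generated stalks, and so is $\pi^{-1}E_j'$. The quotients $E_j'/E_{j-1}'$ are torsion free, so they fall under Case 1. Lemma \ref{auslander} gives $\pd E\leq n$.

\emph{Case 3: $\pi^{-1}E$ is projective.} Choose an epimorphism $\rho\colon C=\bigoplus_{j\in J}\Z_{W_j}\to E$ with each $W_j$ compact open. A section of $\pi^{-1}\rho$ identifies $\pi^{-1}E$ with the image of an idempotent endomorphism $e$ of $\pi^{-1}C$. For $A\subseteq J$ let $C_A$ be the corresponding summand of $C$. Call $A$ stable if $e$ preserves $\pi^{-1}C_A$.

Each $\pi^{-1}\Z_{W_j}$ is finitely generated, so every element of $J$ lies in a countable stable set. Unions of stable sets are stable. Hence $J$ is the union of a continuous chain of stable sets $A_\alpha$, starting from $\emptyset$, with countable successive differences. Put $E_\alpha=\rho(C_{A_\alpha})$. Then $\pi^{-1}E_\alpha=e(\pi^{-1}C_{A_\alpha})$ is a summand of $\pi^{-1}C$. Therefore $E_{\alpha+1}/E_\alpha$ falls under Case 2, and Lemma \ref{auslander} gives $\pd E\leq n$.

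\emph{Case 4: $\pd\pi^{-1}E=b$ with $0<b<\infty$.} Take $\rho\colon C\to E$ as above. Since $\pi^{-1}C$ is projective, we have $\pd C\leq n$ and $\pd\pi^{-1}\ker\rho\leq b-1$. The result follows by induction on $b$.
\end{proof}

\subsection{Points with a radius}
\begin{construction}\label{cover}
For the linear site, let $D=\R^n\times\R_{>0}$ with coordinates $(x,r)$. Let $T$ be the closed set of ultrafilters at which $r<d_B(x)$ and at which
\[G(x)/r\ \text{ has limit }0\text{ or }\pm\infty\text{ for every definable }G.\]
For $f=\max(d_{U_1},\ldots,d_{U_p})$, let $T_f$ be the clopen set of $t\in T$ at which $f(x)>r$. Equivalently, $f(x)/r$ has limit $\infty$ at $t$. This second description shows that $T_f$ depends only on the class of $f$ in $L$, and that it is saturated for $(x;r)$.

For the ordinary site, let $T$ be the space of all ultrafilters on the definable subsets of $B$, and let $T_f$ be the set where $f(x)>0$. It is saturated for the variables $x$ with no scales.

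In both cases $f\mapsto T_f$ preserves finite joins and meets, and $T_{d_B}=T$. So we obtain a map
\[\pi\colon T\to X_B,\qquad t\mapsto\{f\mid t\in T_f\},\]
with $\pi^{-1}[f]=T_f$.
\end{construction}

\begin{lemma}\label{onto}
The map $\pi$ is surjective.
\end{lemma}
\begin{proof}
For a prime filter $\mathfrak p$, the compact sets $T_f\setminus T_{f'}$ with $f\in\mathfrak p$ and $f'\notin\mathfrak p$ are closed under finite intersection. Any common point maps to $\mathfrak p$. So it is enough to show that $T_f\setminus T_{f'}\neq\emptyset$ whenever $f\lesssim f'$ fails. For the ordinary site this is clear.

For the linear site, take definable functions $G_1,\ldots,G_l$ and a number $N>1$. There is a point $x\in B$ with $f(x)>N^{2l}f'(x)$. The condition $1/N\leq|G_i(x)|/r\leq N$ confines $r$ to an interval whose endpoints have ratio $N^2$. These $l$ intervals cannot cover $(f'(x),f(x))$. So there is an $r$ with $f'(x)<r<f(x)$ for which all $l$ conditions fail.

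As $N$ and the $G_i$ vary, the definable sets of such pairs $(x,r)$ have the finite intersection property. An ultrafilter containing all of them lies in $T_f\setminus T_{f'}$.
\end{proof}

\begin{theorem}\label{upper}
On either site the flabby dimension is at most $2n+1$. If $2^{\aleph_0}\leq\aleph_m$ with $m$ finite, then it is also at most $n+m+1$.
\end{theorem}
\begin{proof}
We may take $k=\Z$ and work on $X_B$. If $U\subseteq X_B$ is open, then $\pi^{-1}U$ is a union of sets $T_f$. It is therefore saturated with $n$ variables, and $\pd\Z_{\pi^{-1}U}\leq n$ by Theorem \ref{types}. There are at most $2^{\aleph_0}$ functions $f$, so Lemma \ref{count} also gives $\pd\Z_{\pi^{-1}U}\leq m$ under the second hypothesis.

A locally closed set $Z$ is a difference of two open sets. Hence $\pd\pi^{-1}\Z_Z$ is at most $n+1$, and at most $m+1$ under the second hypothesis. Now apply Lemma \ref{onto} and Proposition \ref{descent}.
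\end{proof}

\begin{corollary}\label{finite}
Let $k$ be Noetherian of global dimension $g<\infty$. Every sheaf of $k$-modules on $\sal$ has an injective resolution of length $2n+1+g$. In particular $R\mathrm{Hom}$ and the internal $R\mathcal{H}om$ preserve bounded complexes.
\end{corollary}
\begin{proof}
This follows from Theorem \ref{upper} and Lemma \ref{hd}.
\end{proof}

\section{Lower Bounds and Exact Values}
In this section we fix $m$ with $1\leq m\leq n-1$ and $\aleph_m\leq 2^{\aleph_0}$. We construct an open set with non-zero cohomology in degree $n+m$, Proposition \ref{lower}. Small cubes contribute $n$ of the degrees, and $m$ families of wedges contribute the rest. The argument applies to both sites.

\begin{construction}\label{wedges}
Write the coordinates of $\R^n$ as $(y_1,\ldots,y_{n-1},z)$. Let $C$ be the set of numbers $\sum_{j\geq 1}\epsilon_j10^{-j}$ with $\epsilon_j\in\{0,1\}$, and let $c|_j$ denote the truncation of $c\in C$ after $j$ digits. For $1\leq i\leq m$ choose $C_i\subseteq C$ of cardinality $\aleph_i$. Define
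\begin{align*}
A_l&=B\cap\{z>10^{-l}\} &&\text{for } l\geq 1,\\
H_{i,c}&=B\cap\{|y_i-c|<z\} &&\text{for } 1\leq i\leq m,\ c\in C_i.
\end{align*}
Let $\mathcal U$ be the family of all $[A_l]$ and $[H_{i,c}]$, and let $U\subseteq X_B$ be its union.

Let $\Delta$ be the countable set of pairs $(j,a)$, where $j\geq 1$ and $a=(a_1,\ldots,a_m)$ is a tuple of $j$-digit truncations of elements of $C$. Let $O_{j,a}$ be the open cube with centre $(a,0,\ldots,0,10^{-j}/2)$ and side $2\cdot 10^{-j-1}$. Let $\Lambda$ be the free $k$-module with basis $\{e_c\mid c\in C_1\times\dots\times C_m\}$. Finally put
\[F=\bigoplus_{(j,a)\in\Delta}\st^{-1}\Lambda_{O_{j,a}}.\]
\end{construction}

\begin{lemma}\label{position}
The closure of $O_{j,a}$ lies in $A_l$ if $j<l$, and lies in $H_{i,c}$ if $c|_j=a_i$. In all other cases it misses the closure of the set in question.
\end{lemma}
\begin{proof}
On the closed cube we have $0.4\leq 10^jz\leq 0.6$, which settles the case of $A_l$. Also $|c-c|_j|\leq 10^{-j}/9$. If $c|_j=a_i$, then $10^j|y_i-c|\leq\frac19+\frac1{10}<0.4$. Otherwise $10^j|y_i-c|\geq 1-\frac19-\frac1{10}>0.6$.
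\end{proof}

\begin{proposition}\label{lower}
In Construction \ref{wedges} we have $H^{n+m}(U,F)\neq 0$. The flabby dimension is therefore at least $n+m+1$.
\end{proposition}
\begin{proof}
Let $[V]$ be a finite intersection of members of $\mathcal U$, and let $\Delta_V\subseteq\Delta$ index the cubes contained in $V$. Let $\mathcal P(V)$ be the module of all functions $\Delta_V\to\Lambda$, and let $\mathcal N(V)$ be the submodule of finitely supported ones.

Cohomology of a spectral space commutes with direct sums. So by Lemmas \ref{cube} and \ref{position}, the group $H^q([V],F)$ is $\mathcal N(V)$ for $q=n$ and zero otherwise. The restriction maps are restriction of functions. The \v Cech spectral sequence of $\mathcal U$ then gives
\[H^{n+m}(U,F)\cong\check H^m(\mathcal U,\mathcal N).\]

We use alternating cochains. The complex for $\mathcal P$ is a product over $\Delta$ of cochain complexes of simplices. It has cohomology only in degree zero, where we get the functions $\Delta\to\Lambda$.

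The set $\Delta_V$ is finite if $V\subseteq A_l$, or if $V\subseteq H_{i,c}\cap H_{i,c'}$ with $c\neq c'$. So the complex for $\mathcal P/\mathcal N$ vanishes above degree $m-1$. In degree $m-1$ it has one factor for each $c=(c_1,\ldots,c_m)\in C_1\times\dots\times C_m$. This factor consists of the functions on the infinite set
\[\Delta_c=\{(j,(c_1|_j,\ldots,c_m|_j))\mid j\geq 1\},\]
modulo those of finite support. Let $\xi$ be the cocycle whose component at $c$ is the constant function $e_c$. We show that its image in $\check H^m(\mathcal U,\mathcal N)$ is non-zero.

Suppose that the image is zero. Then $\xi$ is a coboundary if $m\geq 2$, and comes from a function on $\Delta$ if $m=1$. Write $c^{(i)}$ for the tuple $c$ with its $i$th entry removed. In either case there are $\Lambda$-valued functions $\eta_{i,c^{(i)}}$ on subsets of $\Delta$, depending only on $i$ and $c^{(i)}$, such that for every $c$
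\begin{equation}\label{split}
e_c=\sum_{i=1}^m\pm\,\eta_{i,c^{(i)}}\quad\text{at all but finitely many points of }\Delta_c.
\end{equation}
Since $\Delta$ is countable, only countably many basis vectors occur in the values of each of these functions.

We choose $c_m,c_{m-1},\ldots,c_1$ in this order. Suppose that $c_{i+1},\ldots,c_m$ have been chosen. As $c_1,\ldots,c_{i-1}$ vary, at most $\aleph_{i-1}$ basis vectors occur in the functions $\eta_{i,c^{(i)}}$. Choose $c_i\in C_i$ which is not the $i$th entry of the index of any of them. For the resulting tuple $c$, the vector $e_c$ occurs in none of the functions on the right of \eqref{split}. This is a contradiction.

Finally $H^{n+m}(X_B,F)=0$ by Proposition \ref{constructible}. So $H^{n+m}(U,F)$ injects into $\Ext^{n+m+1}(k_{X_B\setminus U},F)$.
\end{proof}

We can now collect our results.

\begin{theorem}\label{exact}
Let $n\geq 2$ and write $2^{\aleph_0}=\aleph_m$. On both $\sal$ and $\sa$, the flabby dimension of sheaves of $k$-modules is $n+m+1$ if $m\leq n-1$, and is $2n$ or $2n+1$ otherwise. If $k$ is a field, the same holds for the homological dimension.
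\end{theorem}
\begin{proof}
The upper bounds are Theorem \ref{upper}. For the lower bounds, apply Proposition \ref{lower} with $\min(m,n-1)$ in place of $m$. The last statement follows from Lemma \ref{hd}.
\end{proof}

\begin{example}
Assume the continuum hypothesis, and let $k$ be a field. For every manifold of dimension $n\geq 2$, both sites have homological dimension $n+2$. This is one more than the value $n+1$ for ordinary sheaves.
\end{example}

\begin{example}
Let $M=\R^3$ and let $k$ be a field. The homological dimension of either site is $5$ if $2^{\aleph_0}=\aleph_1$, and is $6$ if $2^{\aleph_0}=\aleph_2$. More generally, for $n\geq 3$ the homological dimension equals $n+2$ if and only if the continuum hypothesis holds.
\end{example}

\end{document}
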